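\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\ph}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\id}{{\rm id}}
\renewcommand{\Re}{{\rm Re}\,}
\title{Loewner equations at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Loewner range of every evolution family on a complete hyperbolic normal space which has either a surface singularity other than a cyclic quotient, or an isolated hypersurface singularity other than a weighted homogeneous $xy+g(z)$. No assumption is made on the linear part. As in the unit disc, there are only two possibilities: the range is the space itself, or it is the affine cone of the singularity. We show that the exceptions are necessary. As an application we solve the Loewner PDE, and identify its range, for every Herglotz vector field on the complement of a hypersurface with such a singular point in a bounded convex or strongly pseudoconvex domain.
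\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start from the Loewner equations on a complete hyperbolic domain $D\subset\C^q$. A Herglotz vector field $H(z,t)$ on $D$ generates, through the Loewner ODE
\[
\frac{\de}{\de t}\ph_{s,t}(z)=H(\ph_{s,t}(z),t),\qquad \ph_{s,s}=\id,
\]
an evolution family of univalent self-mappings of $D$ \cite{AB}. A family of univalent mappings $(f_t)$ solves the Loewner PDE
\begin{equation}\label{PDE}
\frac{\de f_t}{\de t}(z)=-df_t(z)H(z,t)
\end{equation}
if and only if $f_s=f_t\circ\ph_{s,t}$ for $s\le t$. Such a family always exists with values in an abstract manifold, and the \emph{Loewner range} $\bigcup_t f_t(D)$ is unique up to biholomorphism \cite{ABHK}. The basic problem is to identify this range.

In the unit disc the answer is a dichotomy \cite{CDG}. If the origin is fixed, the range is the disc when $\lim_{t\to\infty}|\ph_{0,t}'(0)|>0$, and it is $\C$ otherwise. In higher dimension Arosio proved the following.

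\begin{theorem}[\cite{A1}]\label{arosio}
Let $D\subset\C^q$ be a complete hyperbolic domain and let $H(z,t)=\Lambda z+O(|z|^2)$, where the eigenvalues of $\Lambda$ have negative real part. Then \eqref{PDE} has a univalent solution with range $\C^q$.
\end{theorem}

For time-dependent linear parts the question is tied to Bedford's conjecture \cite{A2}. Bera and Verma \cite{BV} prove that uniformly attracting basins are biholomorphic to $\C^q$, while without uniform bounds one meets the Short $\C^2$ of Forn\ae ss \cite{F}; see also \cite{BT}. Solutions of \eqref{PDE} with values in $\C^q$ exist on starlike domains \cite{ABW} and under a Runge hypothesis \cite{GP}, but these theorems do not identify the range. For increasing unions of balls, the range is identified with no quantitative hypothesis when the Kobayashi metric degenerates in at most one direction \cite{FS}.

In this paper we show that a single singular point usually restores the dichotomy of the disc, in every dimension and for every evolution family. The singular point may belong to the space or to a subvariety removed from it.

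Throughout, $X$ is a connected normal complete hyperbolic space of positive dimension \cite{K}, $o\in X$, and $A\subset X$ is a closed analytic subset which is empty or contains $o$. \emph{Univalent} means injective and holomorphic. A univalent mapping between connected normal spaces of the same dimension is an open embedding.

An \emph{evolution family} on $(X,A)$ is a family of univalent mappings $(\ph_{s,t}\colon X\to X)_{0\le s\le t}$, continuous in $(s,t)$, such that
\[
\ph_{s,s}=\id,\qquad \ph_{s,t}=\ph_{u,t}\circ\ph_{s,u},\qquad \ph_{s,t}^{-1}(A)=A .
\]
A pair $(R,B)$ is its \emph{range} if there are open embeddings $f_t\colon X\to R$ with $f_s=f_t\circ\ph_{s,t}$, $f_t^{-1}(B)=A$ and $\bigcup_tf_t(X)=R$. The range is the direct limit of the family, so it exists and is unique up to biholomorphism. If $o$ is an isolated singular point of $X$ or of $A$, then by continuity every evolution family fixes $o$.

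A \emph{cone} is an algebraic subset of some $\C^N$ invariant under an action $z\mapsto(\lambda^{m_1}z_1,\dots,\lambda^{m_N}z_N)$ of $\C^*$ with all $m_i>0$. A \emph{model} of $(X,A,o)$ is a pair of cones $(Y,B)$, for the same action, whose germ at $0$ is isomorphic to the germ $(X,A,o)$.

\begin{definition}
Let $T_oX$ be the Zariski tangent space, and let $L\subset GL(T_oX)$ be the Zariski closure of the group of differentials of the automorphisms of the germ $(X,A,o)$. The point $o$ is \emph{parabolic} if there is an algebraic homomorphism $\C^*\to L$ whose weights are all nonnegative, with at least one zero weight and at least one positive weight.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Assume that $o$ is not parabolic. Let $(\ph_{s,t})$ be an evolution family on $(X,A)$ fixing $o$, and let $J(t)=|\det d\ph_{0,t}(o)|$.
\begin{enumerate}
\item[i)] If $\lim_{t\to\infty}J(t)>0$, the range is $(X,A)$.
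\item[ii)] If $\lim_{t\to\infty}J(t)=0$, the germ $(X,A,o)$ has a model, unique up to isomorphism, and the range is this model.
\item[iii)] If the germ has no model, every $\ph_{s,t}$ is an automorphism.
\end{enumerate}
\end{theorem}

For a family generated by a vector field $H$ one has $\log J(t)=\int_0^t\Re{\rm tr}\,dH(o,\tau)\,d\tau$, so the range is decided by the convergence of one integral. The next result shows that few singular points are parabolic. We count smooth surface points among the cyclic quotients.

\begin{theorem}\label{which}
\begin{enumerate}
\item[a)] If $\dim X=2$ and $A=\varnothing$, then $o$ is parabolic if and only if $(X,o)$ is a cyclic quotient.
\item[b)] Let $\{f=0\}\subset(\C^q,0)$ be an isolated hypersurface singularity. Assume that either $(X,o)=\{f=0\}$ and $A=\varnothing$, or $(X,A,o)=(\C^q,\{f=0\},0)$. Then $o$ is parabolic if and only if, in suitable coordinates, the hypersurface is $\{xy=g(z_1,\dots,z_{q-2})\}$ with $g$ weighted homogeneous. In particular $o$ is not parabolic if the Hessian of $f$ has rank at most one.
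\end{enumerate}
\end{theorem}

The hypothesis of Theorem \ref{main} is sharp.

\begin{theorem}\label{sharp}
Let $Y$ be a normal cone whose vertex $o$ is parabolic, with $A=\varnothing$. There are a complete hyperbolic neighborhood $X$ of $o$ in $Y$ and an evolution family on $X$ whose range is neither $X$ nor a cone. If $Y$ is one of the exceptional surfaces or hypersurfaces of Theorem \ref{which}, one can also arrange that $\ph_{0,t}\to o$.
\end{theorem}

Back on domains of $\C^q$ we obtain the following.

\begin{theorem}\label{domains}
Let $\Omega\subset\C^q$, $q\ge2$, be a bounded, hyperconvex, complete hyperbolic domain, and let $A\subset\Omega$ be a hypersurface such that $D=\Omega\setminus A$ is complete hyperbolic. Assume that $A$ has an isolated singular point $o$ which is not of the form $\{xy=g(z)\}$ with $g$ weighted homogeneous. Then for every Herglotz vector field on $D$ the Loewner PDE has a univalent solution $(f_t\colon D\to\C^q)$. Its range is either $D$ or $\C^q\setminus\{P=0\}$, where $P$ is a weighted homogeneous equation of the germ $(A,o)$.
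\end{theorem}

For example, $\Omega$ may be bounded and convex or strongly pseudoconvex, and $A$ the zero set of a bounded holomorphic function. When $q=2$ the only excluded singularity is the node.

Theorem \ref{arosio} itself extends to all pairs, parabolic or not.

\begin{theorem}\label{constant}
If an evolution family on $(X,A)$ fixes $o$ and $d\ph_{s,t}(o)=e^{(t-s)\Lambda}$, where the eigenvalues of $\Lambda$ have negative real part, then its range is a model of $(X,A,o)$.
\end{theorem}

We should say what is not proved. If $A=\varnothing$, smooth points of dimension at least two are parabolic, so we do not classify the ranges of the ball. Nor do we settle the existence problem of \cite{ABW} on an arbitrary complete hyperbolic domain.

The proof of Theorem \ref{main} has two parts. At a non-parabolic point, as soon as some contraction is present, the identity component of $L$ is solvable of rank one. After a change of time, the linear parts are then triangular with diagonal entries of constant modulus. We next replace the Poincar\'e--Dulac method of \cite{A1} by an intrinsic version, which grades the local ring and makes sense on a singular space.

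Several ingredients are borrowed. The discretization of time, the homological difference equation and the passage from local to global conjugacy come from \cite{A1}. The splitting we use is that of Sacker and Sell \cite{SS}, and the resulting normal form is of the non-stationary type of Guysinsky and Katok \cite{GK}. That a singularity with one contracting automorphism is weighted homogeneous is due to Favre and Ruggiero \cite{FR} for normal surfaces and to Morvan \cite{Mo} in general. The lifting of tori follows M\"uller \cite{Mu}, Theorem \ref{which} a) is a formal version of a classical fact on $\C^*$-surfaces \cite{OW}, and the last example adapts the construction of \cite{F}.

\section{The non-autonomous grading}\label{grading}

We identify a neighborhood of $o$ with a closed analytic subset of a ball in $\C^q$, where $q=\dim T_oX$ and $o=0$. We fix a Kobayashi ball $U$ centered at $o$ and relatively compact in this neighborhood. The holomorphic self-mappings of $X$ fixing $o$ form a compact family, and they map $U$ into itself. By Lemma \ref{schwarz} their jets of any given order are uniformly bounded.

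The letter $Z$ will stand for $X$, or for $A$ when $A\neq\varnothing$. We set $V_k^Z=\OO_{Z,o}/\m^{k+1}$, where $\m$ is the maximal ideal, and $V_k=V_k^X$.

\begin{proposition}\label{discrete}
Let $(\ph_n)_{n\ge0}$ be univalent self-mappings of $X$ fixing $o$, with $\ph_n^{-1}(A)=A$. Assume that there are $w_1,\dots,w_q>0$ such that, for all $n$ and $i$,
\begin{equation}\label{triang}
z_i\circ\ph_n\equiv\sum_{j\le i}a_{ij}(n)z_j \pmod{\m^2},\qquad |a_{ii}(n)|=e^{-w_i}.
\end{equation}
Then there are a model $(Y,B)$ of $(X,A,o)$ and open embeddings $f_n\colon X\to Y$ such that $f_n=f_{n+1}\circ\ph_n$, $f_n^{-1}(B)=A$ and $\bigcup_nf_n(X)=Y$.
\end{proposition}

The proof occupies this section. We set $\ph_n=\ph_0$ for $n<0$, and $\ph_{n,m}=\ph_{m-1}\circ\dots\circ\ph_n$.

\begin{lemma}\label{attract}
After shrinking $U$, there are $C>0$ and $\theta<1$ such that $|\ph_{n,m}|\le C\theta^{m-n}$ on $U$ for all $n\le m$. Moreover $\ph_{n,m}\to o$ uniformly on compact subsets of $X$ as $m\to\infty$.
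\end{lemma}

\begin{proof}
By \eqref{triang} and the boundedness of the differentials, the norm of $d\ph_{n,n+p}(o)$ tends to $0$ as $p\to\infty$, uniformly in $n$. Choose $p$ so that it is at most $1/4$. Lemma \ref{schwarz} gives $|\ph_{n,n+p}(z)|\le|z|/2$ on a smaller Kobayashi ball, and $|\ph_{n,m}(z)|\le C|z|$ there. This proves the first claim.

Let $\varepsilon$ be the radius of the new ball $U$. If $\ph_{n,m}(z)\to o$ and $k_X(z,z')<\varepsilon$, then $\ph_{n,m}(z')$ enters $U$ and so tends to $o$. Since $X$ is connected, all orbits tend to $o$. Equicontinuity makes the convergence locally uniform.
\end{proof}

An \emph{orbit} in $V_k^Z$ is a sequence $(v_m)_{m\in\Z}$ with $v_m=\ph_m^*v_{m+1}$. Every element of $V_k^Z$ is the $n$-th term of exactly one orbit.

\begin{lemma}\label{split}
There are decompositions $V_k^Z=\bigoplus_aE_a(n)$, with projections $\Pi_a(n)$ bounded uniformly in $n$, which have the following properties.
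\begin{enumerate}
\item[i)] $\ph_n^*E_a(n+1)=E_a(n)$. An orbit with $v_n\in E_a(n)$ satisfies
\[
|v_m|\le C(1+|m-n|)^Ce^{a(m-n)}|v_n|,\qquad m\in\Z,
\]
where $C$ depends only on $k$. Conversely, if $e^{-am}|v_m|$ grows at most polynomially as $m\to\pm\infty$, then $v_n\in E_a(n)$.
\item[ii)] $E_a(n)E_b(n)\subset E_{a+b}(n)$.
\item[iii)] The projections commute with the truncation of jets and with the restriction from $X$ to $A$.
\item[iv)] In $V_1$ one has $\Pi_{w_i}(n)z_i=z_i+\sum_{j<i}c_{ij}(n)z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the monomials $z^\alpha$ of degree at most $k$ by decreasing degree. Within each degree use a lexicographic order in which $z_1$ comes before $z_2$, and so on. By \eqref{triang}, $\ph_n^*z^\alpha$ is $z^\alpha\prod_ia_{ii}(n)^{\alpha_i}$ plus a combination of earlier monomials.

Delete the monomials which in $V_k^Z$ are combinations of earlier ones. We obtain a basis, independent of $n$, in which every $\ph_n^*$ is upper triangular, with diagonal entries of modulus $e^{-\langle\alpha,w\rangle}$. Lemma \ref{sacker} gives the decomposition, i) and iv).

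The product of two orbits is an orbit, and truncation and restriction map orbits to orbits. So ii) and iii) follow from the growth characterization in i).
\end{proof}

We now pass from jets to functions. A sequence $(h_m)_{m\ge0}$ of holomorphic functions on $X$ \emph{has growth} $a$ if
\[
h_m=h_{m+1}\circ\ph_m,\qquad \sup_U|h_m|\le C(1+m)^Ce^{am}
\]
for some $C$. Growths add under multiplication.

\begin{lemma}\label{functions}
Assume that $e^a\theta^{k+1}<1$.
\begin{enumerate}
\item[i)] If $(h_m)$ has growth $a$ and, for one $n$, the jet of $h_n$ in $V_k^Z$ is zero, then every $h_m$ vanishes on $Z$.
\item[ii)] For every orbit $(v_m)$ in $V_k$ with $v_m\in E_a(m)$ there is a sequence $(h_m)$ of growth $a$ with jets $v_m$. It satisfies $\sup_U|h_m|\le C|v_m|$, with $C$ independent of $m$ and of the orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Each $\ph_m$ induces an automorphism of the germ $(Z,o)$, so all the $h_m$ have zero jet in $V_k^Z$. For $z\in Z\cap U$, Lemmas \ref{attract} and \ref{schwarz} give
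\[
|h_l(z)|=|h_m(\ph_{l,m}(z))|\le C(1+m)^Ce^{am}\theta^{(k+1)(m-l)},
\]
which tends to $0$ as $m\to\infty$. The orbit of any other point of $Z$ enters $Z\cap U$.

ii) Let $\sigma$ be a linear map which assigns to each element of $V_k$ a polynomial representative. The function $\sigma(v_{m+1})\circ\ph_m-\sigma(v_m)$ has zero $k$-jet and is bounded on $U$ by $C|v_m|$. Hence, on $U$,
\[
|\sigma(v_{m+1})\circ\ph_{n,m+1}-\sigma(v_m)\circ\ph_{n,m}|
\le C(1+m-n)^C(e^a\theta^{k+1})^{m-n}|v_n| .
\]
So $h_n=\lim_m\sigma(v_m)\circ\ph_{n,m}$ exists on $U$, satisfies the required bound and has jet $v_n$. By Lemma \ref{attract} the limit exists locally uniformly on all of $X$. Clearly $h_n=h_{n+1}\circ\ph_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
Give $z_i$ the weight $w_i$, and let $\delta_\tau(z)=(e^{w_i\tau}z_i)_i$. In this proof ``homogeneous'' refers to these weights.

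\emph{The coordinates.} Fix $k\geq1$ with $e^{w_i}\theta^{k+1}<1$ for all $i$. Apply Lemma \ref{functions} ii) to the orbit whose $n$-th term is $\Pi_{w_i}(n)z_i$, and let $h_{i,n}$ be the $n$-th function obtained. Set
\[
H_n=(h_{1,n},\dots,h_{q,n})\colon X\to\C^q .
\]
The mappings $H_n$ are uniformly bounded on $U$. By Lemma \ref{split} iv) their differentials at $o$ are unipotent, hence bounded together with their inverses.

By Lemma \ref{functions} i) and Lemma \ref{split} iii), replacing $k$ by a larger integer does not change $h_{i,n}$. Therefore:
\begin{itemize}
\item[$(*)$] if $P$ is a homogeneous polynomial of degree $a$, then $P\circ H_n$ is the $n$-th term of a sequence of growth $a$, and its jet of any order lies in $E_a(n)$.
\end{itemize}

\emph{The normal form.} The $k$-jet of $h_{i,n+1}\circ\ph_n$ lies in $E_{w_i}(n)$ and is bounded uniformly in $n$. Since $H_n$ has bounded jets and its differential has bounded inverse, this jet equals the jet of $Q\circ H_n$ for a polynomial $Q$ of bounded degree with bounded coefficients. Applying $\Pi_{w_i}(n)$ and using $(*)$, we may replace $Q$ by its homogeneous part $Q_i$ of degree $w_i$.

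The difference $h_{i,n+1}\circ\ph_n-Q_i\circ H_n$ belongs to a sequence of growth $w_i$ and has zero $k$-jet, so it vanishes. With $T_n=(Q_1,\dots,Q_q)$ we have proved
\begin{equation}\label{conj}
H_{n+1}\circ\ph_n=T_n\circ H_n\quad\text{on }X .
\end{equation}
The mapping $T_n$ commutes with $\delta_\tau$, and its differential at $0$ is invertible. Its local inverse also commutes with $\delta_\tau$, so its components are homogeneous polynomials. Thus $T_n$ is a polynomial automorphism of $\C^q$.

Let $T_{n,m}=T_{m-1}\circ\dots\circ T_n$. By \eqref{conj} the differential of $T_{n,n+p}$ at $0$ is uniformly small when $p$ is large. The $T_n$ have bounded degrees and coefficients, so $T_{0,m}\to0$ on a neighborhood of $0$. Since $T_{0,m}$ commutes with $\delta_\tau$,
\begin{equation}\label{global}
T_{0,m}(\zeta)\to0\quad\text{for every }\zeta\in\C^q .
\end{equation}

\emph{The cones.} Let $Z_n\subset\C^q$ be the common zero set of the homogeneous polynomials $P$ such that $P\circ H_n$ vanishes on the germ $(Z,o)$. By $(*)$ and Lemma \ref{functions} i), applied with jets of large order, $H_n(Z)\subset Z_n$. By \eqref{conj}, $T_n(Z_n)=Z_{n+1}$.

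By Lemma \ref{schwarz} the $H_n$ extend to a uniformly bounded family $\widetilde H_n$ on a fixed ball of $\C^q$. Hence there are $r,s>0$, independent of $n$, such that $\widetilde H_n$ is univalent on $r\B$ and $\widetilde H_n(r\B)\supset s\B$. We claim that
\begin{equation}\label{onto}
H_n(Z\cap r\B)\cap s\B=Z_n\cap s\B .
\end{equation}
The left-hand side is a closed analytic subset of $s\B$, contained in $Z_n$. It is enough to show that a function $Q\in\OO(s\B)$ vanishing on it also vanishes on $Z_n\cap s\B$.

Write $Q=\sum_aQ_a$ as a series of homogeneous polynomials. For each $l$, the jets of the functions $Q_a\circ H_n$ in $V_l^Z$ lie in distinct summands of Lemma \ref{split}, and their sum is zero. So each of them is zero. As $l$ is arbitrary, $Q_a\circ H_n$ vanishes on $(Z,o)$, and therefore $Q_a$ vanishes on $Z_n$.

Thus $Q$ vanishes on $Z_n$ near $0$. If $\zeta\in Z_n\cap s\B$, the function $\tau\mapsto Q(\delta_\tau\zeta)$ is holomorphic near $\{\Re\tau\le0\}$ and vanishes when $\Re\tau$ is very negative. So $Q(\zeta)=0$, and \eqref{onto} is proved.

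\emph{Conclusion.} Set $Y=X_0$ and $B=A_0$, with $B=\varnothing$ if $A=\varnothing$. These sets are defined by finitely many homogeneous polynomials. The homogeneity of these polynomials is a system of linear conditions on the weights with integer coefficients, so it also holds for some positive integer weights. By \eqref{onto}, $(Y,B)$ is a model.

Define $f_n=T_{0,n}^{-1}\circ H_n\colon X\to Y$. By \eqref{conj}, $f_n=f_m\circ\ph_{n,m}$. Given a relatively compact open set $K\subset X$, take $m$ so large that $\ph_{n,m}(K)\subset r\B$ and $H_m(\ph_{n,m}(K))\subset s\B$. Then \eqref{onto} shows that $f_n|_K$ is an open embedding and that $f_n^{-1}(B)\cap K=A\cap K$.

Finally, if $\zeta\in Y$, then $T_{0,m}(\zeta)\in X_m\cap s\B$ for large $m$ by \eqref{global}. Hence $\zeta\in f_m(X)$ by \eqref{onto}.
\end{proof}

\section{Parabolic points}

For $k\ge1$ let $L_k\subset GL(V_k)$ be the Zariski closure of the group induced by the automorphisms of the germ $(X,A,o)$. Its elements are algebra automorphisms which preserve the image of the ideal of $A$. We identify $L_1$ with $L$. The morphism $L_{k+1}\to L_k$ is onto, because its image is closed and dense. Its kernel is unipotent, because it acts trivially on $\m/\m^2$. For the facts on algebraic groups used below, see \cite{B}.

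\begin{lemma}\label{lift}
Every algebraic torus $S\subset L$ acts on the completion $\widehat\OO_{X,o}$, preserving the ideal of $A$ and inducing the given action on $\m/\m^2$. There are formal coordinates $z_1,\dots,z_q$ which are eigenvectors of $S$. If the germ is a cone and $S$ contains the differentials of its dilations, the action can be chosen to contain these dilations.
\end{lemma}

\begin{proof}
The preimage in $L_{k+1}$ of a torus $S_k\subset L_k$ is connected and solvable. Each of its maximal tori maps isomorphically onto $S_k$, and each of its tori lies in a maximal one. By induction we obtain compatible actions on all the $V_k$. By complete reducibility, a basis of eigenvectors of $\m/\m^2$ lifts to eigenvectors at every step.
\end{proof}

\begin{lemma}\label{rankone}
Assume that $o$ is not parabolic, and that the identity component $L^0$ contains an element $M$ with spectral radius at most $1$ and $|\det M|<1$. Then the maximal tori of $L$ have dimension one. Moreover there are a character $\chi$ of $L^0$ and integers $m_i>0$ such that, in a suitable basis, $L^0$ is triangular with diagonal $(\chi^{m_1},\dots,\chi^{m_q})$.
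\end{lemma}

\begin{proof}
The semisimple part $M_s$ of $M$ lies in a maximal torus $S$ of $L^0$. Let $\chi_1,\dots,\chi_q$ be the weights of $S$ on $T_oX$. Consider the set $\sigma$ of real linear forms $\xi$ on the character lattice of $S$ with $\xi(\chi_i)\ge0$ for all $i$. This is a rational polyhedral cone. It contains no line, since $S$ acts faithfully, and it contains the nonzero form $\psi\mapsto-\log|\psi(M_s)|$.

An edge of $\sigma$ is generated by a homomorphism $\C^*\to S$ with nonnegative weights, not all zero. If $\dim S\ge2$, at least one of these weights is zero, and $o$ is parabolic. Hence $\dim S=1$. For the same reason all the weights of this homomorphism are positive.

The quotient of $L^0$ by its unipotent radical is reductive of rank one and has the nontrivial character $\det$, so it is $\C^*$. Thus $L^0$ is solvable, and the Lie--Kolchin theorem concludes the proof.
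\end{proof}

\begin{lemma}\label{unique}
If $o$ is not parabolic, any two models of $(X,A,o)$ are isomorphic.
\end{lemma}

\begin{proof}
Normalize the two actions of $\C^*$ so that they are faithful. By Lemma \ref{rankone} they give maximal tori of $L_k$, which are therefore conjugate. The conjugation respects their parametrizations, since the weights of both are positive.

So the two graded coordinate rings are isomorphic in degrees at most $k$, by an isomorphism which respects the ideals of the subcones. Take $k$ larger than the degrees of generators and relations of both rings, and of generators of both ideals. The isomorphism then extends to all degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{which}]
A cyclic quotient of $\C^2$ has the action induced by $(x,\lambda y)$. The hypersurface $\{xy=g(z)\}$, with $g$ homogeneous of degree $d$ for weights $m_i$, has the action $(x,\lambda^dy,\lambda^{m_i}z_i)$. So the listed points are parabolic.

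Conversely, assume that $o$ is parabolic. By Lemma \ref{lift} the group $\C^*$ acts on $\widehat\OO=\widehat\OO_{X,o}$, with formal coordinates $z_i$ of weights $w_i\ge0$. Some of the weights are zero and some are positive.

a) The ring $\widehat\OO$ is a normal domain of dimension two. Let $G_a$ be its part of weight $a$ and let $G=\bigoplus_{a\ge0}G_a$. The ring $G$ is generated over $G_0$ by the coordinates of positive weight, and its completion at $(z_1,\dots,z_q)$ is $\widehat\OO$.

The complete local ring $G_0$ is normal, being a ring of invariants. It is not a field, and it is a quotient of $\widehat\OO$ by a nonzero prime ideal. Hence $G_0=\C[[u]]$.

By the dimension formula, $G$ has transcendence degree one over $G_0$. So a quotient $\eta$ of two elements of the same weight is algebraic over $\C((u))$. For large $N$ the element $u^N\eta$ is integral over $G_0$, so it lies in $\widehat\OO$ and thus in $G_0$. Therefore every nonzero $G_a$ is a free $G_0$-module of rank one.

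Let $v$ be a homogeneous fraction whose weight generates the group of weights. Each nonzero $G_a$ is generated by a Laurent monomial in $u$ and $v$. Thus $\widehat\OO$ is the completion of a normal toric surface at its fixed point, that is, of a cyclic quotient. By Artin's theorem \cite{Ar} the formal isomorphism can be replaced by a convergent one.

b) The hypersurface has a formal equation $F\in\m^2$ which is homogeneous of some degree $d$. If $d=0$, then $F$ does not involve the variables of positive weight, and the singularity is not isolated. So $d>0$.

Let $w_i=0$. Then $F$ vanishes on the $z_i$-axis. Since the singularity is isolated, $F$ contains a monomial $z_i^az_j$, and $w_j=d$. Looking in the same way at the $z_j$-axis, we find in $F$ a monomial $z_j^b$ with $b\ge2$, or a monomial $z_j^bz_l$ with $b\ge1$ and $l\ne j$. Comparing degrees leaves only $z_jz_l$ with $w_l=0$. Since $z_l^2$ does not occur in $F$, the Hessian has rank at least two.

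By Euler's identity $F$ belongs to its Jacobian ideal. By finite determinacy we may treat $F$ as a convergent series. The splitting lemma gives $F=xy-g(z)$, where $g$ belongs to its own Jacobian ideal. Saito's theorem \cite{S} states that a germ with an isolated critical point which belongs to its Jacobian ideal is weighted homogeneous in suitable coordinates. Applying it to $g$ ends the proof.
\end{proof}

\section{The Loewner range}

The powers of a holomorphic self-mapping of $X$ fixing $o$ form a normal family, so its differential at $o$ has spectral radius at most $1$. In particular $J$ is continuous, positive and nonincreasing.

\begin{proof}[Proof of Theorem \ref{main}]
i) Choose $t_j\to\infty$ such that $\ph_{n,t_j}$ converges, for every integer $n\geq0$, to a mapping $g_n\colon X\to X$. Then $g_n=g_{n+1}\circ\ph_{n,n+1}$. If $(R,B)$ is the range, with embeddings $f_t$, there is therefore a holomorphic mapping $g\colon R\to X$ with $g\circ f_n=g_n$.

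We have $|\det dg_n(o)|=\lim_{t\to\infty}J(t)/J(n)$, which tends to $1$ as $n\to\infty$. By Lemma \ref{cartan} a subsequence $(g_{n_l})$ converges to an automorphism $\alpha$ of $X$.

Any two points of $R$ lie in $f_n(K)$ for all large $n$, where $K$ is a fixed closed Kobayashi ball centered at $o$. By Lemma \ref{hurwitz} i), applied to $\alpha^{-1}\circ g_{n_l}$, the mapping $g_{n_l}$ is injective on $K$ for large $l$. So $g$ is injective. By Lemma \ref{hurwitz} ii), every point $\alpha(z)$ lies in $g_{n_l}(X)$ for large $l$. So $g$ is a biholomorphism.

Clearly $g_n(A)\subset A$. Conversely, let $g_n(z)\in A$. By Lemma \ref{hurwitz} ii), every neighborhood of $z$ contains a point which some $\ph_{n,t_j}$ maps to $g_n(z)$. That point lies in $A$, and hence so does $z$. Thus $g(B)=A$.

ii) By continuity all the differentials $d\ph_{s,t}(o)$ lie in $L^0$, so Lemma \ref{rankone} applies. The function
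\[
|\chi(d\ph_{0,t}(o))|=J(t)^{1/(m_1+\dots+m_q)}
\]
decreases continuously from $1$ to $0$. Choose $0=t_0<t_1<\dots$ such that its value at $t_n$ is $e^{-n}$. Then $t_n\to\infty$, and in suitable coordinates the mappings $\ph_n=\ph_{t_n,t_{n+1}}$ satisfy \eqref{triang} with $w_i=m_i$.

Proposition \ref{discrete} gives a model $(Y,B)$ and embeddings $F_n\colon X\to Y$. For $t\le t_n$ set $f_t=F_n\circ\ph_{t,t_n}$, which does not depend on $n$. This exhibits $(Y,B)$ as the range. The model is unique by Lemma \ref{unique}.

iii) Suppose that $J(t)<1$ for some $t$. By Lemma \ref{rankone} the constant sequence $\ph_n=\ph_{0,t}$ satisfies \eqref{triang}, so a model exists. If there is no model, then $J\equiv1$, and every $\ph_{s,t}$ is an automorphism by Lemma \ref{cartan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Put $\Lambda$ in triangular form, apply Proposition \ref{discrete} to $\ph_n=\ph_{n,n+1}$, and extend to real times as above.
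\end{proof}

\section{The Loewner PDE}

\begin{lemma}\label{extend}
Let $\Omega$, $A$ and $D$ be as in Theorem \ref{domains}. Every evolution family on $D$ extends to an evolution family on $(\Omega,A)$.
\end{lemma}

\begin{proof}
Each $\ph_{s,t}$ is bounded, so it extends holomorphically to $\Omega$. By Vitali's theorem the extensions depend continuously on $(s,t)$.

Let $\rho<0$ be a plurisubharmonic exhaustion of $\Omega$. The function $\rho\circ\ph_{s,t}$ extends from $D$ to a plurisubharmonic function on $\Omega$, which is negative by the maximum principle. Hence $\ph_{s,t}(\Omega)\subset\Omega$. The composition law holds by continuity, and $\ph_{s,t}^{-1}(A)\subset A$ since $\ph_{s,t}(D)\subset D$.

Let $K\subset\Omega$ be compact, let $s$ range in a bounded interval, and let $t-s$ be small. Then $\ph_{s,t}$ is close to the identity, so it is locally biholomorphic along $K$.

Only finitely many irreducible components of $A$ meet $K$. On each of them choose a smooth point of $A$, with local equation $h$. By Rouch\'e's theorem, $h\circ\ph_{s,t}$ has a zero on each small transversal disc near that point, and this zero lies on $A$. Thus $\ph_{s,t}$ maps an open piece of the component, and hence the whole component, into $A$.

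Now take for $K$ a compact piece of a trajectory and subdivide the time interval. It follows that every $\ph_{s,t}$ is locally biholomorphic on $\Omega$ and maps $A$ into $A$. A local biholomorphism which is injective on the dense open set $D$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domains}]
By \cite{AB} the Herglotz vector field generates an evolution family on $D$. Extend it to $(\Omega,A)$ by Lemma \ref{extend}. The extension fixes $o$, which is not parabolic by Theorem \ref{which}.

By Theorem \ref{main} the range is either $(\Omega,A)$ or a model of $(\C^q,A,o)$. Here $\dim T_o\Omega=q$, so the model built in Proposition \ref{discrete} is $(\C^q,\{P=0\})$, with $P$ weighted homogeneous.

In both cases the restrictions $f_t|_D$ are univalent, take values in $\C^q$, satisfy $f_s=f_t\circ\ph_{s,t}$ and have the stated range. By \cite{ABHK} (see also \cite[Section 2]{ABW}) they solve \eqref{PDE}.
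\end{proof}

\section{Counterexamples at parabolic points}

We denote by $\Delta$ the unit polydisc. Note that a cone carries no nonconstant bounded plurisubharmonic function, since each of its points is joined to the vertex by an entire curve.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $S$ be a maximal torus of $L$ containing the dilations of $Y$, acting as in Lemma \ref{lift}. It commutes with the dilations, so it acts on the coordinate ring of $Y$. Since maximal tori are conjugate, $S$ contains a one-parameter subgroup $\lambda$ with nonnegative weights $w_i$, some zero and some positive.

Embed $Y$ in $\C^q$ by eigenfunctions of $S$ which give a basis of $\m/\m^2$, and let $X=Y\cap\Delta$. This is a connected closed subvariety of $\Delta$, so it is complete hyperbolic. The family $\ph_{s,t}=\lambda(e^{s-t})$ has the embeddings $f_t=\lambda(e^t)$, and its range is
\[
\{z\in Y:\ |z_i|<1\text{ whenever }w_i=0\}.
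\]
This contains an entire curve, so it is not $X$. It has a nonconstant bounded holomorphic function, so it is not a cone.

We turn to the last assertion, and begin with $Y=\{xy=g(z)\}$. Let $g$ have degree $1$ for rational weights $w_i>0$. Choose $N\ge3$ such that all $k_i=Nw_i$ are integers, and a point $e$ with $g(e)\ne0$. The vector fields
\begin{gather*}
E_1=y\de_y+\sum_iw_iz_i\de_{z_i},\qquad E_2=x\de_x+\sum_iw_iz_i\de_{z_i},\\
V=\sum_ie_ix^{k_i}\de_{z_i}+\Big(\sum_ie_ix^{k_i-1}\frac{\de g}{\de z_i}\Big)\de_y
\end{gather*}
are complete and tangent to $Y$. The field $E=(1-1/N)E_1+E_2/N$ has positive weights and commutes with $V$.

For large $\kappa$, the flow of $V-\kappa E$ maps $\Delta$ into itself at positive times, and its time-one mapping $\Phi$ sends $\Delta$ into $\frac12\Delta$. Since the flow preserves $Y$, one has $y\circ\Phi(x,0,0)=c_1x^{N-1}$ with $c_1\ne0$. Define $\Phi'$ in the same way, with $x$ and $y$ exchanged, and set
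\[
\psi_\tau=\Phi'\circ e^{-\tau E_2}\circ\Phi\circ e^{-\tau E_1}.
\]
As $\tau\to\infty$, the mappings $e^{-\tau E_1}$ and $e^{-\tau E_2}$ tend to the projections onto the $x$-axis and the $y$-axis. Hence
\begin{equation}\label{fold}
x\circ\psi_\tau\to cx^d\quad\text{uniformly on }\Delta,\qquad 0<|c|\le1,\quad d\ge2 .
\end{equation}
In this case we let $X=Y\cap\Delta$.

Next let $Y=\C^2/\Gamma$, where $\Gamma$ is generated by $(x,y)\mapsto(\zeta x,\zeta^ly)$, with $\zeta$ a primitive $p$-th root of unity and $l$ prime to $p$. We use $E_1=y\de_y$ and $E_2=x\de_x$. We define $\Phi$ by $V=x^{d_1}\de_y$ and $E=x\de_x+d_1y\de_y$, and $\Phi'$ by $y^{d_2}\de_x$ and $d_2x\de_x+y\de_y$. Here $d_1,d_2\ge2$, $d_1\equiv l$ and $ld_2\equiv1$ modulo $p$.

All these fields are $\Gamma$-invariant, and \eqref{fold} holds again. In this case we let $X=\Delta/\Gamma$, which the invariant monomials embed as a closed subvariety of a polydisc.

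In both cases, given numbers $\tau_n$, concatenate the flows. We obtain an evolution family on $X$ and times $t_n\to\infty$ with $\ph_{t_n,t_{n+1}}=\psi_{\tau_n}$. By the Schwarz lemma $\ph_{s,t}\to o$ as $t\to\infty$. So the Kobayashi pseudodistance of the range $R$ vanishes, and $R$ is not $X$.

It remains to choose the $\tau_n$ so that $R$ is not a cone. Let
\[
\gamma=|c|^{1/(d-1)},\qquad K=2^{1/(d-1)},\qquad a=\gamma/2,\qquad 0<\varepsilon<a/K .
\]
On $f_{t_n}(X)$ define $\rho_n=\gamma\,|x\circ f_{t_n}^{-1}|$. By \eqref{fold} we can choose $\tau_n$ so that
\[
|\rho_{n+1}-\rho_n^d|\le\tfrac12\varepsilon^{d^{n+1}}\quad\text{on }f_{t_n}(X).
\]
Put $r_n=\max\{\rho_n,\varepsilon^{d^n}\}$. Then $r_{n+1}\le2r_n^d$, that is, $Kr_{n+1}\le(Kr_n)^d$. So the plurisubharmonic functions $d^{-n}\log(Kr_n)$ decrease to a plurisubharmonic function $u$ on $R$, with $\log\varepsilon\le u\le0$. At $f_0(o)$ we have $u=\log\varepsilon$.

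At a point where $\rho_0=a$, induction gives $\rho_{n+1}\ge\rho_n^d/2$ and $\rho_n\ge K(a/K)^{d^n}$. There $u\ge\log(a/K)>\log\varepsilon$. Thus $u$ is bounded and nonconstant, and $R$ is not a cone.
\end{proof}

\appendix

\section{Auxiliary lemmas}

We collect here the elementary facts used above.

\begin{lemma}\label{schwarz}
Let $Z$ be a closed analytic subset of a ball centered at $0\in\C^q$, and let $U$ be a relatively compact open neighborhood of $0$ in $Z$.
\begin{enumerate}
\item[i)] There are $r,C>0$ such that every bounded holomorphic function $h$ on $U$ agrees on $Z\cap r\B$ with a holomorphic function on $r\B$ bounded by $C\sup_U|h|$. In particular the jets of $h$ at $0$ depend continuously on $h$.
\item[ii)] For each $k$ there is $C_k$ such that, if moreover $h\in\m^{k+1}$, then $|h(z)|\le C_k|z|^{k+1}\sup_U|h|$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Choose $r$ with $Z\cap2r\B\subset U$. The restriction $\OO(2r\B)\to\OO(Z\cap2r\B)$ is onto by Cartan's Theorem B. Apply the open mapping theorem.

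ii) By i), the bounded functions in $\m^{k+1}$ form a Banach space. The functionals $h\mapsto h(z)/|z|^{k+1}$, for $z\in U\setminus\{0\}$, are pointwise bounded on it. Apply the Banach--Steinhaus theorem.
\end{proof}

\begin{lemma}\label{sacker}
Let $(M_n)_{n\in\Z}$ be a bounded sequence of upper triangular $p\times p$ matrices with $|M_n(i,i)|=e^{-a_i}$. There are decompositions $\C^p=\bigoplus_aE_a(n)$ such that $M_nE_a(n+1)=E_a(n)$, with the following properties.
\begin{enumerate}
\item[i)] The projection onto $E_a(n)$ is bounded uniformly in $n$ and upper triangular. Its $i$-th diagonal entry is $1$ if $a_i=a$, and $0$ otherwise.
\item[ii)] The sequences with $v_m=M_mv_{m+1}$ satisfy the two statements on growth in Lemma \ref{split} i).
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i<j$ and let $B_n=I+h_ne_{ij}$, where $e_{ij}$ is the elementary matrix. Replacing $M_n$ by $B_n^{-1}M_nB_{n+1}$ changes its $(i,j)$ entry into
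\[
M_n(i,j)+M_n(i,i)h_{n+1}-M_n(j,j)h_n .
\]
The only other entries affected are farther from the diagonal. If $a_i\ne a_j$, there is a bounded sequence $(h_n)_{n\in\Z}$ which makes this entry zero: sum the recursion over the past or over the future, whichever gives a convergent geometric series.

Treat the entries in order of increasing $j-i$. After a bounded unipotent change of basis, the coordinate subspaces $\langle e_i:a_i=a\rangle$ are invariant. They define the spaces $E_a(n)$, and i) follows.

On such a subspace the matrices $e^aM_n$ are bounded and triangular, with diagonal entries of modulus one. Their products over $l$ consecutive times, and the inverses of these products, have norm at most $C(1+l)^p$. Thus a nonzero sequence in $E_b$ has size $e^{bm}$ up to polynomial factors, in both time directions. This gives ii).
\end{proof}

\begin{lemma}\label{cartan}
A holomorphic mapping $\alpha\colon X\to X$ with $\alpha(o)=o$ and $|\det d\alpha(o)|=1$ is an automorphism.
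\end{lemma}

\begin{proof}
The powers of $d\alpha(o)$ are bounded, so $d\alpha(o)$ is diagonalizable with eigenvalues of modulus one. Hence some sequence $\alpha^{n_j}$, with $n_j\to\infty$, converges to a mapping $\beta$ with $d\beta(o)=\id$.

On each $V_k$ the operator $\beta^*$ is unipotent and has bounded powers, so it is the identity. Thus $\beta=\id$ near $o$, and then on the irreducible space $X$. Any limit of $\alpha^{n_j-1}$ is an inverse of $\alpha$.
\end{proof}

\begin{lemma}\label{hurwitz}
Let $\psi_j\colon X\to X$ be holomorphic mappings converging locally uniformly to $\psi$.
\begin{enumerate}
\item[i)] If $\psi=\id$, then $\psi_j$ is injective on any given compact set for large $j$.
\item[ii)] Let $\psi$ be univalent, let $W\Subset X$ be open, and let $\psi_j$ be injective on $W$ for large $j$. If $z\in W$, then $\psi(z)\in\psi_j(W)$ for large $j$.
\end{enumerate}
\end{lemma}

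\begin{proof}
i) In a local embedding, Lemma \ref{schwarz} i) extends $\psi_j-\id$ to a uniformly small mapping on a ball. So $\psi_j$ is injective on a fixed neighborhood of each point. Two points with the same image are close to each other, and compactness concludes.

ii) Take a connected neighborhood $W'$ of $\psi(z)$ whose closure misses $\psi(\de W)$. For large $j$ the set $W'\cap\psi_j(W)$ is nonempty and open. It equals $W'\cap\psi_j(\overline W)$, so it is also closed in $W'$.
\end{proof}

\end{document}
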